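\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{alg}{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Ev}{\mathcal E}
\newcommand{\x}{\mathbf x}
\newcommand{\vv}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\sol}{\mathrm{SOL}}

\title[Optimal approximation of differential two-stage SLCPs]{Optimal discrete approximation of differential two-stage stochastic linear complementarity problems without monotonicity}
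\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 90C33; Secondary 90C15, 90C31, 65C05, 65Y20}
\keywords{Differential variational inequality, two-stage stochastic linear complementarity problem, strong regularity, variance reduction, optimal convergence rate}

\begin{document}

\begin{abstract}
For an ordinary differential equation coupled with a strongly monotone two-stage stochastic linear complementarity problem (SLCP), Chen, Guo and Lee proved the error bound $C(\delta_N+h+\eta)$ in terms of the scenario mesh, the time step and the solver tolerance. We remove the monotonicity assumption and improve the rate to the optimal one. Our hypothesis is a uniqueness condition, which we show to be equivalent to Hadamard well-posedness of the two-stage SLCP. Under this condition the first-order bound holds uniformly in the scenario, also for distributions that move in the Wasserstein distance. A monotone counterexample shows that uniqueness for the given data alone is not enough. With $K$ evaluations of the data and $\ell$-dimensional uncertainty, the first-order bound amounts to $K^{-1/(\ell+1)}$. We construct a randomized scheme, requiring no additional smoothness, whose error is of order $K^{-1/2-1/(\ell+1)}$ for the state and $K^{-1/2-1/(2\ell+2)}\sqrt{\log K}$ for the decisions. Both orders are optimal, including the logarithm. As an application we prove the first-order convergence that had been observed numerically for a two-stage zero-sum game.
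\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the differential two-stage stochastic linear complementarity problem (SLCP)
\begin{subequations}\label{P}
\begin{align}
\dot x(t)&=\E_{P_t}\big[\Phi(t,x(t),y(t),u(t,\xi),\xi)\big],\qquad x(0)=\x_0,\label{P1}\\
0\le y(t)&\perp M_{11}y(t)+\E_{P_t}[M_{12}(\xi)u(t,\xi)]+f(t,x(t))\ge0,\label{P2}\\
0\le u(t,\xi)&\perp M_{21}(\xi)y(t)+M_{22}(\xi)u(t,\xi)+g(t,x(t),\xi)\ge0,\quad \xi\in\Xi,\label{P3}
\end{align}
\end{subequations}
for $t\in[0,T]$. The unknowns are the state $x(t)\in\R^n$, the here-and-now decision $y(t)\in\R^m$ and the wait-and-see decision $u(t,\xi)\in\R^k$. Each $P_t$ is a probability measure on $\Xi\subset\R^\ell$. We write $z=(y,u)$, and $M(\xi)$ for the matrix with blocks $M_{11},M_{12}(\xi),M_{21}(\xi),M_{22}(\xi)$.

Chen, Guo and Lee \cite{CGL} introduced \eqref{P} and discretized it by a partition of $\Xi$ of mesh size $\delta_N$, Euler steps of length $h$, and a complementarity solver with tolerance $\eta$. Their main estimate \cite[Theorem~3.5]{CGL} bounds the error by $C(\delta_N+h+\eta)$. It assumes that $\Xi$ is compact, that the data are Lipschitz, that $P_t$ is Lipschitz in total variation, and that every $M(\xi)$ is positive definite. The last condition, strong monotonicity, already fails for the unregularized game in \cite[Section~4]{CGL}, and its removal is proposed there as future work. A second issue is cost: accuracy $\epsilon$ requires on the order of $\epsilon^{-(\ell+1)}$ evaluations of the data.

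We recall the closest earlier work. Differential variational inequalities and their stochastic versions were developed in \cite{PS,CS}. For static two-stage SLCPs, a first-order bound for partition schemes was proved in \cite{CSX} under strong monotonicity. Sample average approximation and stability in more general static models are treated in \cite{CSS,JCC}, and solvers for finite-scenario problems in \cite{RS,WC}. In finite dimensions, a single-valued solution map of an LCP is locally Lipschitz because its graph is a finite union of polyhedra \cite{Rob81,DR}. This argument is not available for a continuum of scenarios.

Our randomized scheme combines several known devices: stratified sampling \cite{Bak,Hab}, the recursive estimator of SARAH and SPIDER \cite{SARAH,SPIDER}, the randomized Euler method \cite{Ste,KW}, and the debiasing of Rhee and Glynn \cite{RG}. The optimal rates for integration and for parametric integration are due to Bakhvalov \cite{Bak} and to Heinrich and Sindambiwe \cite{HS}, and our lower bounds are reductions to these two linear problems. What is new is that the nonsmooth coupled problem \eqref{P} is no harder than they are. For differential equations with expectations, without constraints and without regularity in $\xi$, the cost $\epsilon^{-2-o(1)}$ was obtained in \cite{BHJM}.

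\medskip\noindent{\bf Contributions.}
\begin{enumerate}[(i)]
\item A uniqueness condition on the two-stage SLCP, which we call regularity, is equivalent both to Hadamard well-posedness and to Lipschitz stability (Theorem~\ref{thm:equiv}). It gives a unique classical solution of \eqref{P} with no monotonicity assumption (Theorem~\ref{thm:classical}). Monotonicity together with unique solvability for the given data does not (Remark~\ref{rem:counter}).
\item The bound $C(\delta_N+h+\eta)$ holds along every regular solution, in the supremum norm over $\xi$, for small $\delta_N,h,\eta$ (Theorem~\ref{thm:det}). This covers the game of \cite{CGL} without regularization (Theorem~\ref{thm:game}).
\item Under the same hypotheses a randomized scheme converges faster (Theorem~\ref{thm:rand}). With $K$ evaluations of the data, the orders of the errors are as follows, and none of them can be improved, even for strongly monotone problems (Theorem~\ref{thm:lower}).
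\end{enumerate}
\begin{center}
\begin{tabular}{lll}
\toprule
&state&decisions\\
\midrule
deterministic&$K^{-1/(\ell+1)}$&$K^{-1/(\ell+1)}$\\
randomized&$K^{-1/2-1/(\ell+1)}$&$K^{-1/2-1/(2\ell+2)}\sqrt{\log K}$\\
\bottomrule
\end{tabular}
\end{center}
For $\ell=1$, the state error drops from $K^{-1/2}$ to $K^{-1}$. In every dimension, accuracy $\epsilon$ costs $o(\epsilon^{-2})$ evaluations.

\medskip\noindent{\bf Organization of the paper.}
Section~\ref{sec:well} treats well-posedness. Section~\ref{sec:disc} analyzes the two schemes and proves the lower bounds. Section~\ref{sec:game} is devoted to the game, and Section~\ref{sec:concl} states the limits of the results.

\subsection{Notation}
On finite-dimensional spaces $|\cdot|$ is the maximum norm. We write $\B(a,r)$ for a closed ball and $a^\pm=\max\{\pm a,0\}$, componentwise. Let $\X$ be the Banach space of pairs $w=(w_1,w_2)$, with $w_1\in\R^m$ and $w_2:\Xi\to\R^k$ bounded and Borel, normed by $\|w\|=\max\{|w_1|,\sup_\xi|w_2(\xi)|\}$. A map $G$ is \emph{$\eps$-expansive} on a set if $\|G(a)-G(a')\|\ge\eps\|a-a'\|$ there. The letter $C$ denotes positive constants that may change from line to line and do not depend on the discretization.

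\subsection{Two-stage SLCP formulation and assumptions}
The following two assumptions hold throughout.

\begin{assumption}[Condition on the data]\label{ass:data}
The set $\Xi$ is compact. The maps $M,f,g,\Phi$ are Lipschitz continuous, jointly in their arguments, on bounded sets.
\end{assumption}

\begin{assumption}[Condition on $P_t$]\label{ass:law}
The $1$-Wasserstein distance between $P_t$ and $P_s$ is at most $L_P|t-s|$, and $t\mapsto P_t(\{\xi\})$ is continuous for each $\xi\in\Xi$.
\end{assumption}

Assumption~\ref{ass:law} follows from Lipschitz continuity in total variation. Its second part is automatic when there are no atoms. Define a bounded operator on $\X$ by
\[
\M_t(y,u)=\big(M_{11}y+\E_{P_t}[M_{12}(\xi)u(\xi)],\ M_{21}(\cdot)y+M_{22}(\cdot)u(\cdot)\big).
\]
For $q\in\X$, let $\sol_t(q)$ be the set of $z\in\X$ with $\min\{z,\M_tz+q\}=0$. Put $q(t,\x)=(f(t,\x),g(t,\x,\cdot))$. A \emph{classical solution} of \eqref{P} is a pair $(x,z)$ such that $x\in C^1$, $y$ is continuous, and for every $t$ we have \eqref{P1} and $z(t)\in\sol_t(q(t,x(t)))$. Thus \eqref{P3} is imposed at every $\xi$. In the setting of \cite[Section~3]{CGL} this selects the representative of $u$ that is used there.

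\begin{definition}[Regularity]\label{def:reg}
Let $q\in\X$ with $q_2$ continuous. We call $q$ \emph{regular at time $t$} if $\sol_t(q)$ contains an element $(\bar y,\bar u)$ and the following hold.
\begin{enumerate}
\item[(R1)] $\sol_t(q')$ has at most one element for all $q'$ near $q$ in $\X$.
\item[(R2)] If $\xi$ is an atom of $P_t$ that is not isolated in $\Xi$, then $0\le u\perp M_{22}(\xi)u+b\ge0$ has at most one solution for all $b$ near $\bar b(\xi):=M_{21}(\xi)\bar y+q_2(\xi)$.
\end{enumerate}
A point $(t,\x)$ is \emph{regular} if $q(t,\x)$ is regular at time $t$. A classical solution is \emph{regular} if $(t,x(t))$ is regular for all $t$.
\end{definition}

Condition (R2) is vacuous if $P_t$ has no atoms or if $\Xi$ is finite.

\section{Well-posedness without monotonicity}\label{sec:well}

We first show that uniqueness excludes singular linearizations. A compactness argument then turns this into uniform estimates.

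\subsection{The normal map and basic lemmas}
We use the normal maps \cite{Rob92}
\[
\N_t(w)=\M_tw^+-w^-\quad(w\in\X),\qquad n_\xi(a)=M_{22}(\xi)a^+-a^-\quad(a\in\R^k).
\]
They are Lipschitz, uniformly in $t$ and $\xi$. The formulas $z=w^+$ and $w=z-\M_tz-q$ give a bijection between $\sol_t(q)$ and the zeros of $\N_t+q$. The same holds for the second-stage LCP and $n_\xi$.

The \emph{slope} between $w,w'\in\X$ is $D=(w^+-w'^+)/(w-w')$, taken componentwise and set equal to $\mathbf 1_{\{w>0\}}$ where $w=w'$. It acts by componentwise multiplication, and
\begin{equation}\label{eq:slope}
\N_t(w)-\N_t(w')=(\M_tD+I-D)(w-w').
\end{equation}
Such representations are standard for P-matrix LCPs \cite{CX}. We call $D\in\X$ \emph{compatible} with $\bar w$ if its components lie in $[0,1]$, equal $1$ where $\bar w>0$, and equal $0$ where $\bar w<0$. We use the same terms in $\R^m$ and $\R^k$. There, if $a_i,a_i'\to a$, every cluster point of their slopes is compatible with $a$.

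\begin{lemma}[Realization of slopes]\label{lem:slope}
If $\N_t$ is injective near $\bar w$ and $D$ is compatible with $\bar w$, then $\M_tD+I-D$ is injective. The same is true for $n_\xi$ and $M_{22}(\xi)D+I-D$.
\end{lemma}

\begin{proof}
Let $d$ be in the kernel. For small $s>0$ put
\[
w=\bar w+s\big(Dd^+-(I-D)d^-\big),\qquad w'=\bar w+s\big(Dd^--(I-D)d^+\big).
\]
Then $w-w'=sd$. Checking separately the components where $\bar w$ is positive, negative and zero gives $w^+-w'^+=sDd$. Hence the normal map takes the same value at $w$ and $w'$, and $d=0$.
\end{proof}

The next lemma is a variant, for varying measures, of Fatou's lemma in several dimensions \cite{Sch}. We use two classical facts \cite{Aum}, \cite[Chapter~8]{AF}. For a finite nonatomic measure, a bounded measurable multifunction with nonempty compact values in $\R^m$ and its pointwise convex hull have the same set of integrals of measurable selections (Aumann). If $\mathcal G_\xi$ is a measurable compact-valued multifunction and $\phi$ is continuous, every measurable selection of $\phi(\xi,\mathcal G_\xi)$ equals $\phi(\xi,\sigma(\xi))$ almost everywhere for a measurable selection $\sigma$ of $\mathcal G_\xi$ (Filippov).

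\begin{lemma}[Compactness]\label{lem:compact}
Let $s_i\to t$, let $\sigma_i:\Xi\to\R^p$ be uniformly bounded Borel maps, and let $\phi:\Xi\times\R^p\to\R^m$ be continuous. Let $\mathcal G$ be the set of cluster points of all sequences $(\xi_i,\sigma_i(\xi_i))$. There is a Borel map $\sigma$ with graph in $\mathcal G$ such that, along a subsequence, $\sigma_i(\xi)\to\sigma(\xi)$ at every atom of $P_t$ and
$\E_{P_{s_i}}\phi(\xi,\sigma_i(\xi))\to\E_{P_t}\phi(\xi,\sigma(\xi))$.
\end{lemma}

\begin{proof}
The set $\mathcal G$ is compact and has nonempty sections $\mathcal G_\xi$. Along a subsequence, $\sigma_i$ converges on the countable set $\Xi_a$ of atoms of $P_t$, which defines $\sigma$ there. We may also assume that the laws of $(\xi,\sigma_i(\xi))$ under $P_{s_i}$ converge weakly to a measure $\lambda$. It is carried by $\mathcal G$ and has first marginal $P_t$. For $\xi\in\Xi_a$, the portmanteau theorem on small closed balls and Assumption~\ref{ass:law} give
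\[
\lambda(\{(\xi,\sigma(\xi))\})\ge\lim_i P_{s_i}(\{\xi\})=P_t(\{\xi\}).
\]
So over $\Xi_a$ the measure $\lambda$ is carried by the graph of $\sigma$. Over $\Xi\setminus\Xi_a$, disintegration expresses $\int\phi\,d\lambda$ as the $P_t$-integral of a selection of $\operatorname{conv}\phi(\xi,\mathcal G_\xi)$. The two facts above provide $\sigma$ on this set outside a null set, on which we use any Borel selection of $\mathcal G_\xi$.
\end{proof}

\begin{lemma}[Zeros of perturbed expansive maps]\label{lem:ball}
Let $G,E:\B(a,r)\subset\R^d\to\R^d$ be continuous, with $G$ $\eps$-expansive. If $|G(a)+E(v)|\le\eps r$ for all $v\in\B(a,r)$, then $G+E$ has a zero.
\end{lemma}

\begin{proof}
By invariance of domain, $G$ maps the open ball onto an open set. The image of the boundary misses the open ball of radius $\eps r$ about $G(a)$. By connectedness and compactness, $G(\B(a,r))\supset\B(G(a),\eps r)$. Apply Brouwer's theorem to $v\mapsto G^{-1}(-E(v))$.
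\end{proof}

\subsection{Uniqueness implies Lipschitz stability}

\begin{lemma}[Stability]\label{lem:stab}
Let $q$ be regular at time $t$, and let $\N_t(\bar w)+q=0$.
\begin{enumerate}[(i)]
\item The conclusion of {\rm(R2)} holds at every $\xi$ other than an atom of $P_t$ that is isolated in $\Xi$. Moreover, $\bar w_2$ is continuous.
\item For each $R>\|\bar w\|$ there is $\eps>0$ such that, for $|s-t|\le\eps$, the map $\N_s$ is $\eps$-expansive on $\{w:\|w\|\le R,\ \|\N_s(w)+q\|\le\eps\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $P_t(\{\xi\})=0$ and $n_\xi(a)+b=0$. Replacing $\bar w_2(\xi)$ by $a$ gives a solution of the problem in which the single value $q_2(\xi)$ is changed by $b-\bar b(\xi)$. So the conclusion of (R2) at $\xi$ follows from (R1). If $\xi$ is not isolated and $\xi_i\to\xi$, every cluster point of the bounded sequence $\bar w_2(\xi_i)$ is a zero of $n_\xi+\bar b(\xi)$, and therefore equals $\bar w_2(\xi)$.

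(ii) Otherwise there are $s_i\to t$ and $w^i\ne\tilde w^i$ of norm at most $R$ such that $\N_{s_i}(w^i)$ and $\N_{s_i}(\tilde w^i)$ tend to $-q$ and
\begin{equation}\label{eq:contra}
\|\N_{s_i}(w^i)-\N_{s_i}(\tilde w^i)\|=o(\|w^i-\tilde w^i\|).
\end{equation}
We pass to subsequences without relabelling.

\emph{Step 1: both sequences converge to $\bar w$.}
Let $w_1^i\to w_1$, and apply Lemma~\ref{lem:compact} to $\sigma_i=w_2^i$ and $\phi(\xi,a)=M_{12}(\xi)a^+$. Every $(\xi,a)\in\mathcal G$ satisfies
$n_\xi(a)+M_{21}(\xi)w_1^++q_2(\xi)=0$.
The first-stage equation passes to the limit too. Thus $(w_1,\sigma)$ is a zero of $\N_t+q$ and equals $\bar w$. In particular $w_2^i\to\bar w_2$ at the atoms.

Suppose that $|w_2^i(\xi_i)-\bar w_2(\xi_i)|$ stays away from zero, with $\xi_i\to\xi$. As $\bar w_2$ is continuous, some $(\xi,a)\in\mathcal G$ has $a\ne\bar w_2(\xi)$. By (i), $\xi$ is an isolated atom. Then $\xi_i=\xi$ eventually, which contradicts convergence at the atoms. Hence $w^i\to\bar w$ in $\X$, and likewise $\tilde w^i\to\bar w$.

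\emph{Step 2: the limiting linear problem.}
Let $D^i$ be the slope between $w^i$ and $\tilde w^i$, and let $d^i=(w^i-\tilde w^i)/\|w^i-\tilde w^i\|$. By \eqref{eq:slope} and \eqref{eq:contra}, $(\M_{s_i}D^i+I-D^i)d^i\to0$. Let $(D_1^i,d_1^i)\to(D_1,d_1)$. Apply Lemma~\ref{lem:compact} to $\sigma_i=(D_2^i,d_2^i)$ and $\phi(\xi,E,e)=M_{12}(\xi)Ee$. If $(\xi,E,e)$ lies in the new set $\mathcal G$, then $E$ is compatible with $\bar w_2(\xi)$ by Step~1, and
\begin{equation}\label{eq:limit}
M_{21}(\xi)D_1d_1+(M_{22}(\xi)E+I-E)e=0.
\end{equation}
Writing $\sigma=(D_2,d_2)$, we obtain $D$ compatible with $\bar w$ and $d\in\X$ with $(\M_tD+I-D)d=0$. By (R1), $\N_t$ is injective near $\bar w$, so $d=0$ by Lemma~\ref{lem:slope}. Thus $d_1=0$, and $d_2^i\to0$ at the atoms.

Since $\|d^i\|=1$, there are $\xi_i\to\xi$ with $|d_2^i(\xi_i)|\to1$. This gives a solution of \eqref{eq:limit} with $d_1=0$ and $|e|=1$. By (i) and Lemma~\ref{lem:slope}, $\xi$ is an isolated atom. Again $\xi_i=\xi$ eventually, a contradiction.
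\end{proof}

Given a finite Borel partition $\{\Xi_i\}_{i=1}^N$ of $\Xi$ with representatives $\xi_i\in\Xi_i$, a hat over a function of $\xi$ denotes the step function that takes its value at $\xi_i$ on $\Xi_i$. Let $\X^N\subset\X$ consist of the pairs whose second part is constant on each cell. Define $\hat\M_t$ and $\hat\N_t$ using $\hat M$. They preserve $\X^N$, and $\|\hat\M_t-\M_t\|\le C\delta_N$, where $\delta_N=\max_i\operatorname{diam}\Xi_i$.

\begin{lemma}[Solvability]\label{lem:solv}
Let $\N_s$ be $\eps$-expansive on $\B(\bar w,r)$.
\begin{enumerate}[(i)]
\item Suppose $\|\hat\M_s-\M_s\|\le\eps/2$, and $w^0,q^0\in\X^N$ satisfy $\|w^0-\bar w\|\le r/4$ and $\|\hat\N_s(w^0)+q^0\|\le\eps r/4$. Then $\hat\N_s+q^0$ has a zero in $\X^N\cap\B(\bar w,3r/4)$ and no other zero in $\B(\bar w,r)$.
\item If $\|\N_s(\bar w)+q'\|\le\eps r/8$, then $\N_s+q'$ has a zero in $\B(\bar w,r)$.
\end{enumerate}
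\end{lemma}

\begin{proof}
(i) The map $\hat\N_s$ is $\eps/2$-expansive on $\B(\bar w,r)$. Apply Lemma~\ref{lem:ball} on $\X^N\cap\B(w^0,r/2)$.

(ii) Take partitions on whose cells $M$, $\bar w_2$ and $q_2'$ oscillate by at most $1/j$. For large $j$, part (i) gives $w^j\in\B(\bar w,r)$ with $\N_s(w^j)+q'\to0$. By expansiveness $(w^j)$ is a Cauchy sequence, and its limit is a zero.
\end{proof}

\begin{theorem}[Characterization of well-posedness]\label{thm:equiv}
Fix $t$ and $q\in\X$ with $q_2$ continuous. The following are equivalent.
\begin{enumerate}[(a)]
\item $q$ is regular at time $t$.
\item $\sol_t$ is single-valued and continuous on a neighborhood of $q$.
\item $\sol_t$ is single-valued and Lipschitz continuous on a neighborhood of $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (a), Lemma~\ref{lem:stab} shows that $\N_t$ is expansive on a ball about $\bar w$. Lemma~\ref{lem:solv}(ii) and (R1) then give (c), which implies (b).

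Assume (b) on the open ball of radius $r$ about $q$. Only (R2) needs proof. Let $\xi$ be the limit of distinct points $\xi_i$, and suppose $n_\xi(a)=n_\xi(a')=-b$ with $|b-\bar b(\xi)|<r/2$. Obtain $w$ from $\bar w$ by putting the value $a$ at $\xi_i$ for all $i\ge i_0$. Since $\sum_iP_t(\{\xi_i\})<\infty$, we have $\|\N_t(w)+q\|<r$ for large $i_0$. Obtain $w^i$ from $w$ by putting $a'$ at the single point $\xi_i$. Then $\N_t(w^i)\to\N_t(w)$, while $\|w^i-w\|=|a-a'|$. Continuity forces $a=a'$.
\end{proof}

\subsection{Existence and uniqueness of classical solutions}
At a regular point, let $w(t,\x)$ be the zero of $\N_t+q(t,\x)$. Let $F(t,\x)$ be the right-hand side of \eqref{P1} at the state $\x$ and the decision $w(t,\x)^+$.

\begin{lemma}[Uniform estimates]\label{lem:unif}
Let $\mathcal C$ be a compact set of regular points. Then $w_1$ and $F$ are Lipschitz on $\mathcal C$, and $w_2$ is Lipschitz on $\mathcal C\times\Xi$. For each $R>\max_{\mathcal C}\|w\|$ there are $\eps>0$ and a finite set $S$ of isolated points of $\Xi$ such that, for all $(t,\x)\in\mathcal C$:
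\begin{enumerate}[(i)]
\item $\N_t$ is $\eps$-expansive on $\{w':\|w'\|\le R,\ \|\N_t(w')+q(t,\x)\|\le\eps\}$;
\item for $\xi\notin S$, $n_\xi$ is $\eps$-expansive on $\{a:|a|\le R,\ |n_\xi(a)-n_\xi(w_2(t,\x,\xi))|\le\eps\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(s,\x')\to(t,\x)$ in $\mathcal C$. Since $w_2(t,\x,\cdot)$ is continuous,
\begin{equation}\label{eq:res}
\|\N_s(w(t,\x))+q(s,\x')\|\to0.
\end{equation}
By Lemma~\ref{lem:stab}, the maps $\N_s$ are eventually uniformly expansive on a fixed ball about $w(t,\x)$. By Lemma~\ref{lem:solv}(ii) and uniqueness, this ball contains $w(s,\x')$. Hence $w(s,\x')\to w(t,\x)$, so $w$ is continuous and bounded on $\mathcal C$. Part (i) follows from Lemma~\ref{lem:stab}(ii) and a finite covering of $\mathcal C$.

We claim that, for some $\eps$, (ii) holds at all $\xi$ within distance $\eps$ of a nonisolated point. The remaining points form a finite set $S$ of isolated points. If the claim fails, there are $(t_i,\x_i,\xi_i)\to(t,\x,\xi)$, with $\xi$ not isolated, and bounded $a_i\ne a_i'$ such that $n_{\xi_i}(a_i)$ and $n_{\xi_i}(a_i')$ tend to $n_\xi(w_2(t,\x,\xi))$ and differ by $o(|a_i-a_i'|)$. By Lemma~\ref{lem:stab}(i), both $a_i$ and $a_i'$ tend to $w_2(t,\x,\xi)$. A cluster point $D$ of their slopes makes $M_{22}(\xi)D+I-D$ singular, contrary to Lemma~\ref{lem:slope}.

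Distinct points $\xi,\xi'$ that are close enough lie outside $S$, and $w_2(t,\x,\xi')$ solves the second-stage equation at $\xi$ up to $O(|\xi-\xi'|)$. By (ii) and boundedness, $w_2$ is uniformly Lipschitz in $\xi$. Assumption~\ref{ass:law} now bounds the norm in \eqref{eq:res} by $C(|t-s|+|\x-\x'|)$, and (i) gives Lipschitz continuity in $(t,\x)$. The claim for $F$ follows from Assumptions~\ref{ass:data} and~\ref{ass:law}.
\end{proof}

\begin{theorem}[Classical solution]\label{thm:classical}
\leavevmode
\begin{enumerate}[(i)]
\item For a regular classical solution, $\dot x$ and $y$ are Lipschitz on $[0,T]$, and $u$ is Lipschitz on $[0,T]\times\Xi$.
\item If every $(t,\x)$ is regular, then \eqref{P} has a unique classical solution on some interval $[0,T']$ with $T'>0$. If also $|F(t,\x)|\le C(1+|\x|)$, one can take $T'=T$.
\item Both hypotheses of {\rm(ii)} hold if $0\in\X$ is regular at every time, $q$ grows at most linearly in $\x$, and $\Phi$ grows at most linearly in $(\x,y,u)$. The first of these conditions holds if every $M(\xi)$ is positive definite.
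\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Lemma~\ref{lem:unif} applied to the graph of $x$. In (ii), that lemma shows that $F$ is locally Lipschitz, and the Picard--Lindel\"of theorem applies.

In (iii), Lemma~\ref{lem:stab}(ii), positive homogeneity and compactness of $[0,T]$ give one $\eps$ for which every $\N_t$ is $\eps$-expansive on all of $\X$. By Lemma~\ref{lem:solv}(ii), $\N_t$ is onto. So every point is regular by Theorem~\ref{thm:equiv}, and $\|w(t,\x)\|\le\|q(t,\x)\|/\eps$. Finally, two elements $z,z'$ of one solution set satisfy
\begin{equation}\label{eq:mono}
\E_{P_t}\big[(z(\xi)-z'(\xi))^\top M(\xi)(z(\xi)-z'(\xi))\big]\le0,\qquad z(\xi):=(y,u(\xi)).
\end{equation}
If $M$ is positive definite, this gives $y=y'$. Positive definiteness of $M_{22}(\xi)$ then gives $u=u'$ and (R2).
\end{proof}

In particular, every problem covered by \cite[Theorem~3.5]{CGL} has a regular solution.

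\begin{remark}[Uniqueness for the given data is not enough]\label{rem:counter}
Let $P_t$ be uniform on $[0,1]$, let $n=m=1$, $k=2$, $T=1$, $\x_0=0$, and put
\[
M=\begin{pmatrix}1&1&-1\\1&1&0\\1&0&1\end{pmatrix},\qquad f=-\frac{3+\x}2,\qquad g=\begin{pmatrix}-1-\xi\\-1+\xi\end{pmatrix},\qquad\Phi=y-1.
\]
The problem is monotone, since $z^\top Mz=(y+u_1)^2+u_2^2$. With $s=y-1$, the second stage gives $u_1=(\xi-s)^+$ and $u_2=(-\xi-s)^+$. The first-stage map becomes
$\E[(s-\xi)^+-(-s-\xi)^+]-\x/2$.
It is strictly increasing and unbounded in $s$, and equals $(s|s|-\x)/2$ for $|s|\le1$. So the SLCP has exactly one solution for every $(t,\x)$. But for $|x|\le1$ the state equation is $\dot x=\operatorname{sgn}(x)|x|^{1/2}$, which has the solutions $0$ and $\pm t^2/4$. Uniqueness of the classical solution fails, and with it any error bound.
\end{remark}

\section{Discretization and optimal convergence rates}\label{sec:disc}

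In this section $(x,z)$ is a regular classical solution on $[0,T]$, $w(t)=w(t,x(t))$, and $R_0>\max_t\|z(t)\|$ is fixed. Lemma~\ref{lem:unif} is always applied to the graph of $x$.

\subsection{The deterministic scheme}
Let $\pi_i(t)=P_t(\Xi_i)$, $h=T/J$ and $t_j=jh$. The following is the scheme of \cite{CGL} with an arbitrary solver. The added bound $R_0$ excludes spurious solutions of large norm.

\begin{alg}[Scenario--Euler scheme]\label{alg:det}
For $j=0,\dots,J$, find $z_j=(y_j,u_j)\in\X^N$ with
\[
\big\|\min\{z_j,\hat\M_{t_j}z_j+\hat q(t_j,\x_j)\}\big\|\le\eta,\qquad\|z_j\|\le R_0.
\]
If $j<J$, set $\x_{j+1}=\x_j+h\sum_i\pi_i(t_j)\Phi(t_j,\x_j,y_j,u_j(\xi_i),\xi_i)$. Let $x^{N,h,\eta}$ be the piecewise linear interpolant of $(\x_j)$ and $z^{N,h,\eta}$ the piecewise constant interpolant of $(z_j)$.
\end{alg}

\begin{theorem}[First-order error estimate]\label{thm:det}
There are $C,\epsilon_0>0$ such that, if $\delta_N+h+\eta\le\epsilon_0$, an admissible $z_j$ exists at every step of Algorithm~\ref{alg:det}, and for all admissible choices
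\[
\sup_{t\in[0,T]}\big(|x(t)-x^{N,h,\eta}(t)|+\|z(t)-z^{N,h,\eta}(t)\|\big)\le C(\delta_N+h+\eta).
\]
If every $M(\xi)$ is positive semidefinite and the weights $\pi_i(t_j)$ are positive, the condition $\|z_j\|\le R_0$ can be omitted.
\end{theorem}

\begin{proof}
Choose $R>\max_t\|w(t)\|$ so large that $\|z'-\hat\M_tz'-\hat q(t,\x)\|\le R$ for all partitions whenever $\|z'\|\le R_0$ and $|\x-x(t)|\le1$. Take $\eps$ from Lemma~\ref{lem:unif}. Choose $r>0$ with $2r\le R_0-\max_t\|z(t)\|$ so that the set in part (i) of that lemma contains $\B(w(t),r)$. Put $e_j=|\x_j-x(t_j)|$. In Steps~1 and~2 we assume that $\delta_N+\eta+e_j$ is below a small constant independent of $j$, and abbreviate $\hat q=\hat q(t_j,\x_j)$.

\emph{Step 1: error of an admissible point.}
Let $\rho=\min\{z_j,\hat\M_{t_j}z_j+\hat q\}$ and $\tilde w_j=z_j-\hat\M_{t_j}z_j-\hat q$. Then
\begin{equation}\label{eq:nat}
\tilde w_j^+=z_j-\rho,\qquad\hat\N_{t_j}(\tilde w_j)+\hat q=(I-\hat\M_{t_j})\rho.
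\end{equation}
Hence $\|\N_{t_j}(\tilde w_j)+q(t_j,x(t_j))\|\le C(\delta_N+\eta+e_j)\le\eps$, and Lemma~\ref{lem:unif}(i) gives
\begin{equation}\label{eq:zj}
\|\tilde w_j-w(t_j)\|+\|z_j-z(t_j)\|\le C(\delta_N+\eta+e_j).
\end{equation}

\emph{Step 2: existence.}
The step function $\hat w(t_j)$ is within $C\delta_N$ of $w(t_j)$. Lemma~\ref{lem:solv}(i), with $w^0=\hat w(t_j)$ and $q^0=\hat q$, gives an exact discrete solution of norm at most $\|z(t_j)\|+r\le R_0$.

In the semidefinite case, let $z_j$ satisfy only the residual test. The same lemma with $q^0=\hat q-(I-\hat\M_{t_j})\rho$ gives an isolated solution of the discrete LCP with data $q^0$, of norm at most $\|z(t_j)\|+r$. After multiplying the $i$th second-stage block by $\pi_i(t_j)$, this LCP has a positive semidefinite matrix. Its solution set is therefore convex \cite[Theorem~3.1.7]{CPS}, and so is a single point. By \eqref{eq:nat} this point is $z_j-\rho$, whence $\|z_j\|\le R_0$.

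\emph{Step 3: time stepping.}
By \eqref{eq:zj}, the slope used in the $j$th Euler step is within $C(\delta_N+\eta+e_j)$ of $\dot x(t_j)$. As $\dot x$ is Lipschitz,
\[
e_{j+1}\le(1+Ch)e_j+Ch(\delta_N+h+\eta),\qquad e_0=0.
\]
Thus $e_j\le e^{CT}(\delta_N+h+\eta)$, which maintains the smallness assumption inductively if $\epsilon_0$ is small. The result follows from \eqref{eq:zj} and Theorem~\ref{thm:classical}(i).
\end{proof}

By an \emph{evaluation} we mean the value of $M$, $f$, $g$ or $\Phi$ at one point. The laws $P_t$ are regarded as known. For an integer $\nu\ge2$, the \emph{$\nu$-grid} is the partition of $\Xi$ obtained by cutting a fixed cube containing it into $\nu^\ell$ equal cubes. With this grid, $J=\nu$ and $\eta=1/\nu$, Algorithm~\ref{alg:det} uses $O(\nu^{\ell+1})$ evaluations and has error $O(1/\nu)$. We now obtain a smaller error from the same number of evaluations.

\subsection{Reduction to a finite-dimensional system}
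Fix $R>\max_t\|w(t)\|$, take $\eps$ and $S$ from Lemma~\ref{lem:unif}, and put $d=m+k|S|$. One can take $S=\emptyset$ if $\Xi$ has no isolated points or all $M_{22}(\xi)$ are positive definite. Let $v(t)\in\R^d$ consist of $w_1(t)$ and the values of $w_2(t)$ on $S$. Define the tube
\[
\mathcal T_r=\{p=(t,\x,\vv):t\in[0,T],\ |\x-x(t)|\le r,\ |\vv-v(t)|\le r\}.
\]
For $p\in\mathcal T_r$ define $W=W(p)\in\X$ as follows. The vector $\vv$ supplies $W_1$ and the values of $W_2$ on $S$. For $\xi\notin S$, $W_2(\xi)$ is the solution $a$ of
\begin{equation}\label{eq:second}
n_\xi(a)+M_{21}(\xi)W_1^++g(t,\x,\xi)=0,\qquad|a|\le R.
\end{equation}
With $(y,u)=W^+$, define $\Psi=(\Psi^1,\Psi^2)$ with values in $\R^n\times\R^d$ by
\begin{align*}
\Psi^1(p,\xi)&=\Phi(t,\x,y,u(\xi),\xi),\\
\Psi^2(p,\xi)&=\begin{pmatrix}M_{11}y+M_{12}(\xi)u(\xi)+f(t,\x)-W_1^-\\[2pt]
\big(n_{\xi'}(W_2(\xi'))+M_{21}(\xi')y+g(t,\x,\xi')\big)_{\xi'\in S}\end{pmatrix}.
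\end{align*}
Finally, let $H(p)=(H^1(p),H^2(p))=\E_{P_t}\Psi(p,\xi)$.

\begin{lemma}[Reduced system]\label{lem:red}
There are $r,r_1,L>0$ with the following properties.
\begin{enumerate}[(i)]
\item $W$ and $H$ are well defined and $L$-Lipschitz on $\mathcal T_r$, and so is $\Psi$ on $\mathcal T_r\times\Xi$. The maps $H^2(t,\x,\cdot)$ are $\eps$-expansive there.
\item For $|\x-x(t)|\le r_1$, $H^2(t,\x,\cdot)$ has a unique zero $V(t,\x)$ in the tube. The maps $V$ and $\bar F(t,\x):=H^1(t,\x,V(t,\x))$ are Lipschitz, $V(t,x(t))=v(t)$, $\dot x(t)=\bar F(t,x(t))$, and
\begin{equation}\label{eq:VF}
|\vv-V(t,\x)|+|H^1(p)-\bar F(t,\x)|\le C|H^2(p)|,\qquad p=(t,\x,\vv)\in\mathcal T_r.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The sets in Lemma~\ref{lem:unif} contain balls of a fixed radius about $w(t)$ and $w_2(t,\xi)$. On $\mathcal T_r$, the vector $w_2(t,\xi)$ solves \eqref{eq:second} up to $O(r)$. For small $r$, Lemmas~\ref{lem:ball} and~\ref{lem:unif}(ii) show that \eqref{eq:second} has exactly one solution, and that it is within $O(r)$ of $w_2(t,\xi)$. The solution for $(p',\xi')$ solves the equation for $(p,\xi)$ up to $O(|p-p'|+|\xi-\xi'|)$. So it is Lipschitz in $(p,\xi)$, by expansiveness and boundedness. Since $S$ is a finite set of isolated points, $W$ and $\Psi$ are Lipschitz, and so is $H$ by Assumption~\ref{ass:law}.

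The components of $\N_t(W(p))+q(t,\x)$ at $\xi\notin S$ vanish, and the others form $H^2(p)$. Expansiveness of $H^2$ thus follows from Lemma~\ref{lem:unif}(i). Since $W(t,x(t),v(t))=w(t)$, Lemma~\ref{lem:ball} gives a zero with $|V(t,\x)-v(t)|\le L|\x-x(t)|/\eps$. Choose $r_1$ so that these zeros lie in $\mathcal T_{r/2}$. Expansiveness gives \eqref{eq:VF}. Taking $\vv=V(t',\x')$ there, for $(t',\x')$ near $(t,\x)$, gives the Lipschitz bounds.
\end{proof}

\subsection{Sampling rules and the randomized scheme}
From now on
\[
B=B_\nu=\lceil\nu^{\ell/2}\rceil,\qquad J=\nu B,\qquad h=h_\nu=T/J\asymp\nu^{-1-\ell/2},\qquad t_j=jh,
\]
and $\nu$ is sufficiently large. We use three random rules for a function $\psi$ on $\Xi$. Each use of a rule draws new, independent samples.

The \emph{batch rule} $A_t\psi$ averages $\psi$ over $B$ independent samples from $P_t$.

The \emph{stratified rule} $Q_t^\nu\psi$ draws $N_i=\lceil\nu^\ell\pi_i(t)\rceil$ samples from $P_t$ conditioned on the $i$th cell of the $\nu$-grid, and gives each the weight $\pi_i(t)/N_i$. Null cells are skipped. The rule is unbiased and has at most $2\nu^\ell$ nodes, and its squared weights sum to at most $\nu^{-\ell}$. An $L$-Lipschitz scalar function oscillates by $O(1/\nu)$ on each cell. So its error is at most $C/\nu$ for every outcome, and Hoeffding's lemma gives
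\begin{equation}\label{eq:strat}
\E\exp\big(s(Q_t^\nu\psi-\E_{P_t}\psi)\big)\le\exp(Cs^2h_\nu^2),\qquad s\in\R.
\end{equation}

The \emph{transport rule} $U_j$ uses a coupling $\gamma_j$ of $P_{t_j}$ and $P_{t_{j+1}}$ with $\omega_j:=\int|\xi'-\xi|\,d\gamma_j\le L_Ph$. The value $U_j\psi$ is the average of
$\omega_j(\psi(\xi')-\psi(\xi))/|\xi'-\xi|$
over $B$ independent pairs with law $|\xi'-\xi|\gamma_j/\omega_j$. Its mean is $\E_{P_{t_{j+1}}}\psi-\E_{P_{t_j}}\psi$, and for $L$-Lipschitz $\psi$ each term is bounded by $LL_Ph$. We set $U_j=0$ if $\omega_j=0$.

\begin{lemma}[Sampled equations]\label{lem:sample}
Fix $(t,\x,\vv^*)\in\mathcal T_{r/2}$. Write $G=H^2(t,\x,\cdot)$, and let $\tilde G(\vv)$ be the result of applying one realization of $A_t$ or $Q_t^\nu$ to $\Psi^2(t,\x,\vv,\cdot)$. The inequality
\begin{equation}\label{eq:incr}
|\tilde G(\vv)-\tilde G(\vv^*)-G(\vv)+G(\vv^*)|\le\tfrac\eps4|\vv-\vv^*|+h\quad\text{for all }\vv\in\B(\vv^*,r/2)
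\end{equation}
fails with probability at most $e^{-B/C}$ for $A_t$, and at most $e^{-B^2/C}$ for $Q_t^\nu$. If it holds and $b\in\R^d$ has $|b|\le\nu^{-2/3}$, then some $\vv\in\B(\vv^*,r/2)$ satisfies $|b+\tilde G(\vv)-\tilde G(\vv^*)|\le h$, and every such $\vv$ satisfies
\begin{equation}\label{eq:contract}
|\vv-\vv^*|\le\frac4{3\eps}(|b|+2h),\qquad|b+G(\vv)-G(\vv^*)|\le\tfrac13|b|+3h.
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\vv$ the sampled differences are bounded by $L|\vv-\vv^*|$. By Hoeffding's inequality, the left side of \eqref{eq:incr} exceeds $\frac\eps4|\vv-\vv^*|$ with probability at most $Ce^{-B/C}$ or $Ce^{-B^2/C}$, respectively. Take a union bound over a net of the ball of mesh $h/(2L+\eps)$. The net has $O(h^{-d})$ points, a number polynomial in $B$. Lipschitz continuity extends the bound to \eqref{eq:incr}.

Existence follows from Lemma~\ref{lem:ball}, with radius $\frac4{3\eps}(|b|+h)$ and $E=b+\tilde G-\tilde G(\vv^*)-G$. For any $\vv$ as in the statement,
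$\eps|\vv-\vv^*|\le|G(\vv)-G(\vv^*)|\le|b|+2h+\frac\eps4|\vv-\vv^*|$.
This is the first bound in \eqref{eq:contract}. The second follows because its left side is at most $2h+\frac\eps4|\vv-\vv^*|$.
\end{proof}

For an integer $\mu\ge\nu$, the procedure $\mathrm{Solve}_\mu(t,\x,\bar\vv)$ draws one realization of $Q_t^\mu$. It finds $\tilde V\in\B(\bar\vv,\nu^{-1/2})$ with $|Q_t^\mu\Psi^2(t,\x,\tilde V,\cdot)|\le h_\mu$, and returns $\tilde V$ and $\tilde F=Q_t^\mu\Psi^1(t,\x,\tilde V,\cdot)$.

\begin{lemma}[Error of a stratified solve]\label{lem:solve}
If $|\x-x(t)|+|\bar\vv-v(t)|\le\nu^{-2/3}$, then $\tilde V$ exists for every outcome, and
\[
\PP\big(|\tilde V-V(t,\x)|+|\tilde F-\bar F(t,\x)|>\lambda h_\mu\big)\le Ce^{-\lambda^2/C},\qquad\lambda>0.
\]
\end{lemma}

\begin{proof}
Let $\vv^*=V(t,\x)$, so that $|\vv^*-\bar\vv|\le C\nu^{-2/3}$. The error of the rule is at most $C/\mu$ for all $\vv$. By Lemma~\ref{lem:ball}, the sampled equation has a zero within $C/\mu$ of $\vv^*$, and this zero is admissible. By \eqref{eq:VF}, the error of every admissible output is at most $C/\mu\le CB_\mu h_\mu$. So we may assume $\lambda\le CB_\mu$, and then the exceptional probability $e^{-B_\mu^2/C}$ in Lemma~\ref{lem:sample} is at most $e^{-\lambda^2/C}$.

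Let $\chi=|Q_t^\mu\Psi(t,\x,\vv^*,\cdot)-H(t,\x,\vv^*)|$. Outside the exceptional event, Lemma~\ref{lem:sample}, with $\mu$ in place of $\nu$ and $b=\tilde G(\vv^*)$, gives $|\tilde V-\vv^*|\le C(\chi+h_\mu)$. Also $|\tilde F-\bar F(t,\x)|\le L|\tilde V-\vv^*|+\chi$. Apply \eqref{eq:strat} to bound the tail of $\chi$.
\end{proof}

The scheme has two phases. The first maintains an estimate $Z_j=(Z_j^1,Z_j^2)$ of $H(p_j)$, where $p_j=(t_j,\x_j,\vv_j)$, and uses the expensive stratified rule only once in $B$ steps. The second corrects the state on a coarser time grid.

\begin{alg}[Randomized scheme]\label{alg:rand}
\leavevmode

\emph{Phase I.} Compute $\tilde w_0=z_0-\hat\M_0z_0-\hat q(0,\x_0)$ from the first solve of Algorithm~\ref{alg:det}, with the $\nu$-grid and $\eta=1/\nu$. Let $\bar\vv$ consist of its first part and its values on $S$. Let $\vv_0$ be the point returned by $\mathrm{Solve}_\nu(0,\x_0,\bar\vv)$, and set $Z_0=Q_0^\nu\Psi(p_0,\cdot)$. For $j=0,\dots,J-1$:
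\begin{enumerate}[1.]
\item Set $\x_{j+1}=\x_j+hZ_j^1$.
\item Draw $A_{t_j}$ and find $\vv_{j+1}\in\B(\vv_j,\nu^{-1/2})$ with
\[
\big|Z_j^2+A_{t_j}[\Psi^2(t_j,\x_j,\vv_{j+1},\cdot)-\Psi^2(p_j,\cdot)]\big|\le h.
\]
\item If $B$ divides $j+1$, set $Z_{j+1}=Q_{t_{j+1}}^\nu\Psi(p_{j+1},\cdot)$. Otherwise set
\[
Z_{j+1}=Z_j+A_{t_{j+1}}[\Psi(p_{j+1},\cdot)-\Psi(p_j,\cdot)]+U_j\Psi(p_j,\cdot).
\]
\end{enumerate}
Let $\tilde x$ interpolate $(\x_j)$ linearly. Put $\tilde v(t)=\vv_j$ and $z^\nu(t)=W(p_j)^+$, where $j=\lfloor t/h\rfloor$.

\emph{Phase II.} Let $\tau=T/\nu$, let $\Pi$ be the componentwise projection onto $[-1/\nu,1/\nu]^n$, and set $e_0=0$. For $i=0,\dots,\nu-1$:
\begin{enumerate}[1.]
\item Draw $\vartheta_i$ uniformly from $[i\tau,(i+1)\tau)$. Draw a level $l\ge1$ with probability $\varpi_l=(2^{\ell+1}-1)2^{-(\ell+1)l}$.
\item Run $\mathrm{Solve}_\mu(\vartheta_i,\tilde x(\vartheta_i)+\Pi e_i,\tilde v(\vartheta_i))$ for $\mu=\nu,\,2^l\nu,\,2^{l-1}\nu$, obtaining $\tilde F,\tilde F',\tilde F''$.
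\item Set $Y_i=\tilde F+(\tilde F'-\tilde F'')/\varpi_l$ and $e_{i+1}=e_i+\tau(Y_i-\dot{\tilde x}(\vartheta_i))$.
\end{enumerate}
Output $z^\nu$ and $x^\nu(t)=\tilde x(t)+e_{\lfloor t/\tau\rfloor}$.
\end{alg}

All choices are measurable functions of the samples already drawn, and the algorithm stops if an instruction cannot be carried out. Step~2 of Phase~I is a two-stage SLCP with at most $B+|S|$ scenarios and a shifted right-hand side. The wait-and-see part of $z^\nu(t)$ is computed when $\xi$ is observed, by solving the $k$-dimensional problem \eqref{eq:second}.

\subsection{Convergence of the randomized scheme}

\begin{theorem}[Improved error estimate]\label{thm:rand}
For large $\nu$, Algorithm~\ref{alg:rand} uses at most $C\nu^{\ell+1}$ evaluations in expectation. It runs to completion on an event $\Ev$ with $\PP(\Ev)\ge1-\exp(-\nu^{\ell/2}/C)$, and
\begin{align}
\E\Big[\mathbf 1_\Ev\sup_{t\in[0,T]}|x(t)-x^\nu(t)|^2\Big]^{1/2}&\le C\nu^{-(\ell+3)/2},\label{eq:xrate}\\
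\E\Big[\mathbf 1_\Ev\sup_{t\in[0,T]}\|z(t)-z^\nu(t)\|^2\Big]^{1/2}&\le C\nu^{-(\ell+2)/2}\sqrt{\log\nu}.\label{eq:zrate}
\end{align}
\end{theorem}

\begin{proof}
A finite-scenario problem is set up with $O(1)$ evaluations per scenario. Phase~I thus uses $O(JB+\nu\cdot\nu^\ell)$ evaluations. Phase~II uses $O(\nu\sum_l\varpi_l(2^l\nu)^\ell)$ in expectation. Both are $O(\nu^{\ell+1})$.

For the error, put
\[
\theta_j=Z_j-H(p_j),\quad\zeta_j=|Z_j^2|,\quad\Theta_j=h+\zeta_j+|\theta_j|,\quad\Delta_j=|p_{j+1}-p_j|,\quad\beta=h\sqrt B.
\]
Note that $h\le\beta=o(1/\nu)$. With a constant $\kappa>0$ fixed below, define events $\Ev_0'\supset\Ev_0\supset\Ev_1'\supset\Ev_1\supset\cdots$ as follows.
\begin{itemize}
\item $\Ev_0'$ is the event $|\vv_0-v(0)|\le\beta$.
\item $\Ev_j$ is the part of $\Ev_j'$ on which $|\theta_j|\le\beta$ and, if $B\nmid j$, also $|\theta_j-\theta_{j-1}|\le\kappa\Delta_{j-1}$.
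\item $\Ev_{j+1}'$ is the part of $\Ev_j$ on which \eqref{eq:incr} holds at $p_j$ for the batch that defines $\vv_{j+1}$.
\end{itemize}
Let $\Ev=\Ev_J$. The event $\Ev_j'$ and the point $p_j$ are determined before the samples for $Z_j$ are drawn.

\emph{Step 1: pathwise estimates.}
We show by induction that on $\Ev_j$ the scheme is defined up to index $j$ and
\begin{equation}\label{eq:ind}
\zeta_i+|\x_i-x(t_i)|+|\vv_i-v(t_i)|\le C_0\beta,\qquad i\le j.
\end{equation}
For $j=0$ this follows from $\zeta_0\le L|\vv_0-v(0)|+|\theta_0|$. In the inductive step we use \eqref{eq:ind} only through $C_0\beta\le\nu^{-2/3}$, so the constants in this step do not depend on $C_0$.

On $\Ev_{j+1}'$, Lemma~\ref{lem:sample} applies with $\vv^*=\vv_j$ and $b=Z_j^2$. So $\vv_{j+1}$ exists and $p_{j+1}\in\mathcal T_{r/2}$. We have $|\x_{j+1}-\x_j|\le Ch$ and
$Z_{j+1}=Z_j+H(p_{j+1})-H(p_j)+\theta_{j+1}-\theta_j$.
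Hence \eqref{eq:contract} gives
\begin{equation}\label{eq:rec}
\Delta_j\le C_1(\zeta_j+h),\qquad\zeta_{j+1}\le\tfrac13\zeta_j+Ch+|\theta_{j+1}-\theta_j|.
\end{equation}
Iterating, we find for $i\le j+1$ that
\begin{equation}\label{eq:Theta}
\Theta_i\le C\Big(h+|\vv_0-v(0)|+\sum_{i'\le i}3^{i'-i}|\theta_{i'}|\Big).
\end{equation}
Since $|H^2(p_i)|\le\Theta_i$, Lemma~\ref{lem:red}(ii) gives
\begin{equation}\label{eq:defect}
|\bar F(t,\tilde x(t))-\dot{\tilde x}(t)|\le C\Theta_i,\qquad t\in(t_i,t_{i+1}),\ i\le j.
\end{equation}
Gronwall's inequality and \eqref{eq:VF} now yield
\begin{equation}\label{eq:node}
|\x_i-x(t_i)|+|\vv_i-v(t_i)|\le C\max_{i'\le i}\Theta_{i'},\qquad i\le j+1.
\end{equation}
On $\Ev_{j+1}$ the right side of \eqref{eq:Theta} is at most $C\beta$. This closes the induction for a suitable $C_0$.

\emph{Step 2: concentration of the recursive estimate.}
Take $\kappa=1/(6C_1)$. On $\Ev_{i+1}$ with $B\nmid i+1$, \eqref{eq:rec} gives $\zeta_{i+1}\le\frac12\zeta_i+Ch$. Let $j_0$ be a multiple of $B$ and $j_0\le i<j_0+B$. By \eqref{eq:ind} and \eqref{eq:rec}, on $\Ev_{i+1}'$ we have
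\begin{equation}\label{eq:Delta}
\Delta_i\le\bar\Delta_i:=C(2^{j_0-i}\beta+h),\qquad\text{and}\qquad\frac1B\sum_{i=j_0}^{j_0+B-1}\bar\Delta_i^2\le Ch^2.
\end{equation}
Suppose $B\nmid i+1$, and condition on everything before the samples for $Z_{i+1}$. On $\Ev_{i+1}'$, the conditional mean of $Z_{i+1}-Z_i$ is $H(p_{i+1})-H(p_i)$. Since $\Delta_i\ge h$, the difference $\theta_{i+1}-\theta_i$ is then a sum of at most $2B$ independent centered terms, each bounded by $C\Delta_i/B$. By Hoeffding's inequality, its norm exceeds $\kappa\Delta_i$ with probability at most $Ce^{-B/C}$.

For $j_0\le j<j_0+B$ with $j\le J$, consider
\[
\theta_{j_0}\mathbf 1_{\Ev_{j_0}'}+\sum_{i=j_0}^{j-1}(\theta_{i+1}-\theta_i)\mathbf 1_{\Ev_{i+1}'},
\]
which equals $\theta_j$ on $\Ev_j'$. Apply Hoeffding's lemma conditionally to the summands in reverse order, and \eqref{eq:strat} to the first term. By \eqref{eq:Delta}, each coordinate has moment generating function at most $\exp(Cs^2h^2)$. Therefore
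\begin{equation}\label{eq:tail}
\PP\big(\Ev_j'\cap\{|\theta_j|>\lambda h\}\big)\le Ce^{-\lambda^2/C},\qquad\lambda>0.
\end{equation}
By \eqref{eq:zj} and Lemma~\ref{lem:solve}, $|\vv_0-v(0)|$ satisfies the same tail bound. Taking $\lambda=\sqrt B$ and using Lemma~\ref{lem:sample}, we see that each of the $2J+2$ events loses probability at most $Ce^{-B/C}$. As $J$ is polynomial in $B$, the bound on $\PP(\Ev)$ follows.

\emph{Step 3: error of the decisions.}
By \eqref{eq:Theta} and \eqref{eq:tail}, using Minkowski's inequality for the first estimate and a union bound for the second,
\begin{equation}\label{eq:mom}
\max_j\E[\mathbf 1_\Ev\Theta_j^2]\le Ch^2,\qquad\E\big[\mathbf 1_\Ev\max_j\Theta_j^2\big]\le Ch^2\log\nu.
\end{equation}
On $\Ev$, \eqref{eq:node} and the Lipschitz continuity of $W$ and $z$ give $\sup_t\|z(t)-z^\nu(t)\|\le C\max_j\Theta_j$. This proves \eqref{eq:zrate}.

\emph{Step 4: error of the state.}
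Condition on an outcome of Phase~I in $\Ev$. By \eqref{eq:ind} and the definition of $\Pi$, Lemma~\ref{lem:solve} applies to every call in Phase~II. A call with $\mu=2^l\nu$ has mean square error at most $Ch^22^{-(\ell+2)l}$. Put $\bar Y_i=\bar F(\vartheta_i,\tilde x(\vartheta_i)+\Pi e_i)$. Given $\vartheta_i$ and the past, the means of the levels telescope, so $Y_i$ has conditional mean $\bar Y_i$. Its conditional mean square error is at most
\[
Ch^2\Big(1+\sum_{l\ge1}2^{-(\ell+2)l}/\varpi_l\Big)\le Ch^2.
\]

Let $e=x-\tilde x$ and $\Gamma(t,a)=\bar F(t,\tilde x(t)+\Pi a)-\dot{\tilde x}(t)$. The map $\Gamma$ is uniformly Lipschitz in $a\in\R^n$. Since $|e|\le C\beta\le1/\nu$, we have $\dot e=\Gamma(t,e)$ almost everywhere. Put $\Lambda^2=h\sum_{j<J}\Theta_j^2$, so that $\Lambda^2\ge Th^2$. By \eqref{eq:defect} and Gronwall's inequality, $\int_0^T|\dot e|^2\le C\Lambda^2$. Consequently $e$ oscillates by at most $C\sqrt\tau\Lambda$ on any interval of length $\tau$.

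The errors $a_i=e_i-e(i\tau)$ satisfy $a_0=0$ and
\[
a_{i+1}=a_i+\tau\big(\Gamma(\vartheta_i,e_i)-\Gamma(\vartheta_i,e(\vartheta_i))\big)+X_i,
\]
where
\[
X_i=\tau(Y_i-\bar Y_i)+\tau\dot e(\vartheta_i)-\int_{i\tau}^{(i+1)\tau}\dot e.
\]
The middle term of the recursion is bounded by $C\tau(|a_i|+\sqrt\tau\Lambda)$. The $X_i$ are martingale differences, and
\[
\sum_i\E|X_i|^2\le C\nu\tau^2h^2+C\tau\int_0^T|\dot e|^2\le C\tau\Lambda^2.
\]
The discrete Gronwall inequality and Doob's inequality give $\E\max_i|a_i|^2\le C\tau\Lambda^2$. Hence $\E\sup_t|x-x^\nu|^2\le C\tau\Lambda^2$, conditionally on Phase~I. By \eqref{eq:mom}, $\E[\mathbf 1_\Ev\Lambda^2]\le Ch^2$. Since $\tau h^2\le C\nu^{-\ell-3}$, this proves \eqref{eq:xrate}.
\end{proof}

Given a budget $K$, take $\nu=\lfloor cK^{1/(\ell+1)}\rfloor$ with small $c$, and stop if the budget is exhausted. By Markov's inequality, the randomized rates in the introduction then hold with any prescribed probability less than one, for large $K$.

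\subsection{Lower bounds}
Let $T=1$, $n=m=k=1$, $\x_0=0$, and let $P_t$ be uniform on $[0,1]^\ell$. For a $1$-Lipschitz function $\varphi:[0,1]^{\ell+1}\to[-1,1]$, consider
\begin{equation}\label{eq:test}
M=\begin{pmatrix}1&-1\\0&1\end{pmatrix},\qquad f=0,\qquad g=-1-\varphi(t,\xi),\qquad\Phi=y.
\end{equation}
These problems satisfy the hypotheses of \cite[Theorem~3.5]{CGL} with common constants. The constants in our upper bounds are also common to them, since $\N_t$ is globally expansive and independent of $\varphi$, and $\Psi=(\vv^+,\vv-1-\varphi)$. The solution is
\[
y(t)=1+\int\varphi(t,\xi)\,d\xi,\qquad x(1)=\int_0^1y(t)\,dt.
\]
The lower bounds are therefore essentially those of \cite{Bak,HS}. We include a proof for completeness.

\begin{theorem}[Optimality]\label{thm:lower}
There is $c>0$ such that, for large $K$ and every algorithm that makes at most $K$ evaluations, possibly adaptively, each of the following holds for some problem \eqref{eq:test}.
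\begin{enumerate}[(i)]
\item If the algorithm is deterministic, its error in $x(1)$ is at least $cK^{-1/(\ell+1)}$. The same is true, for a possibly different problem, of its uniform error in $y$.
\item With probability at least $3/4$, its error in $x(1)$ is at least $cK^{-1/2-1/(\ell+1)}$.
\item With probability at least $3/4$, its uniform error in $y$ is at least $cK^{-1/2-1/(2\ell+2)}\sqrt{\log K}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu=\lceil(4K)^{1/(\ell+1)}\rceil$, and cut $[0,1]^{\ell+1}$ into $\nu^{\ell+1}$ equal cubes. On each cube let $\varphi$ be a sign times the distance to the boundary of that cube. Then $\varphi$ is admissible, and an evaluation reveals at most one sign. A cube contributes $\pm c_1\nu^{-\ell-2}$ to $x(1)$. It contributes $\pm c_2\nu^{-\ell-1}$ to the value of $y$ at the midpoint of its time interval. Here $c_1,c_2>0$ depend only on $\ell$. At least three quarters of the signs stay hidden.

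(i) Run the algorithm with all signs positive. Reversing the hidden signs leaves the output unchanged. It changes $x(1)$, and hence some value of $y$, by at least $c_1/\nu$.

For (ii) and (iii), choose the signs independently and uniformly. By Fubini's theorem, it suffices to prove the probability bounds for these random signs and a deterministic algorithm. Conditionally on the signs revealed, the output is fixed and the hidden signs remain independent and uniform.

(ii) A sum of $N'$ independent signs takes any given value with probability at most $N'^{-1/2}$. For large $N'$, its distance from any fixed number is thus at least $\sqrt{N'}/8$ with probability at least $3/4$. With $N'\ge\frac34\nu^{\ell+1}$ this gives an error of at least $c\nu^{-(\ell+3)/2}$.

(iii) At least $\nu/2$ of the time intervals carry at least $\nu^\ell/2$ hidden signs. For each such interval, split these signs into $b=\lfloor\frac15\log\nu\rfloor$ nearly equal blocks. By the Paley--Zygmund inequality and symmetry, a sum of $N'$ signs is at least $\sqrt{N'}/2$ with probability at least $3/32$. So the total sum is at least $c\sqrt{\nu^\ell\log\nu}$ with probability at least $(3/32)^b\ge\nu^{-1/2}$. By symmetry, whatever the output, the error at the midpoint is at least $c\nu^{-1-\ell/2}\sqrt{\log\nu}$ with probability at least $\nu^{-1/2}$. These events are conditionally independent. One of them occurs with probability at least $1-(1-\nu^{-1/2})^{\nu/2}$, which tends to $1$.
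\end{proof}

\section{Application to a two-stage zero-sum game}\label{sec:game}

The game in \cite[Section~4]{CGL} leads to \eqref{P} with $y=(y_1,\lambda)$ and
\begin{equation}\label{eq:game}
M_{11}=\begin{pmatrix}S_1&I\\-I&0\end{pmatrix},\quad M_{12}(\xi)=\begin{pmatrix}A_1(\xi)\\0\end{pmatrix},\quad M_{21}=-M_{12}^\top,\quad f=\begin{pmatrix}f_1(\x)\\\mathbf c\end{pmatrix}.
\end{equation}
Here $S_1$ is positive definite, $\mathbf c>0$, and $f_1,g,\Phi$ are affine in the state and the decisions, with coefficients Lipschitz in $\xi$. If the recourse constraints have full row rank, as in Example~2 there, then $M_{22}(\xi)$ is positive definite. The matrix $M(\xi)$ is only semidefinite, and the first-order convergence reported in that example was left without proof.

\begin{theorem}[Convergence without regularization]\label{thm:game}
For the data \eqref{eq:game} with every $M_{22}(\xi)$ positive definite, \eqref{P} has a unique classical solution on $[0,T]$, and this solution is regular. Hence Theorems~\ref{thm:det} and~\ref{thm:rand} apply.
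\end{theorem}

\begin{proof}
Consider any right-hand side in $\X$ whose block $\mathbf c$ is positive. Given $y_1$, the second stage has a unique solution, which is uniformly Lipschitz in $y_1$ and $g$. In particular (R2) holds. The first stage is then the KKT system of a variational inequality with a continuous map on the box $[0,\mathbf c]$, so it is solvable.

By \eqref{eq:mono}, two solutions have the same $y_1$, and hence the same $u$. If $(y_1)_i<\mathbf c_i$, then $\lambda_i=0$. Otherwise $(y_1)_i=\mathbf c_i>0$, so the $i$th first-stage inequality is an equation, and it determines $\lambda_i$. Thus every $(t,\x)$ is regular. Since $y_1$ is bounded, $u$, $\lambda$ and $F$ grow at most linearly in $\x$. Apply Theorem~\ref{thm:classical}(ii).
\end{proof}

With positive weights, no norm restriction is needed in Theorem~\ref{thm:det}. Progressive hedging converges for solvable monotone problems \cite{RS}, so the algorithm of \cite{CGL} can be run as it stands.

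Example~1 of \cite{CGL} duplicates a recourse constraint. Without regularization, its two multipliers have the same slack and enter the problem only through their sum. Merging them gives a problem covered by Theorem~\ref{thm:game} and at most doubles the residual. So the state, the here-and-now decision and the merged multipliers converge at first order in that example as well.

\section{Conclusion}\label{sec:concl}

First-order convergence for \eqref{P} requires only that the two-stage SLCP be well posed along the solution. Under the same hypothesis, randomization gives the rates $K^{-1/2-1/(\ell+1)}$ for the state and $K^{-1/2-1/(2\ell+2)}\sqrt{\log K}$ for the decisions, and these are optimal for Lipschitz data.

The results have three limits. The stability constants come from a compactness argument and are not explicit. The cost counts evaluations of the data, and excludes the work of sampling and of solving the finite complementarity problems, which can be substantial in the nonmonotone case. Finally, problems with several lower-level solutions are not covered in general, and by Remark~\ref{rem:counter} monotonicity alone will not suffice for them.

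\end{document}
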